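\documentclass[aps,pra,notitlepage]{revtex4-2}

\usepackage{amsmath,amssymb}

\begin{document}

\title{Pure single photons of any shape from commercial-grade optical fiber by pump shaping}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The purity of heralded photons from commercial polarization-maintaining fiber is limited by the phase-matching function of the uniform medium. We prove that shaping the pump spectrum removes this limit. In the standard low-gain model, a pump made of pairs of spectral lines generates a two-photon amplitude of any prescribed shape, to any accuracy, in a sufficiently long unmodified fiber, while the spectral heralding efficiencies of both photons tend to one. Group-velocity matching is not required. In this limit we find the exact pump-energy cost of every amplitude and a sharp bound on the brightness of pure photons, which the scheme attains. For Gaussian photons the impurity falls exponentially with the number of lines. With the quadratic dispersion of silica at 715~nm, seven lines in 3~m of fiber give a purity above 0.999 and efficiencies above 0.99 at more than 97\% of the limiting brightness.
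\end{abstract}

\maketitle

Photonic quantum computing depends on interference between photons from independent sources \cite{Knill}. A heralded source must therefore deliver its photon in a pure state, and it must deliver it nearly every time the herald fires. Spontaneous four-wave mixing (SFWM) in ordinary optical fiber is attractive for this purpose, because the medium is inexpensive and the photons are born in a fiber mode.

S\"oller \emph{et al.}\ \cite{Soller} showed that commercial polarization-maintaining (PM) fiber can herald photons with a purity of 0.84 when the herald is filtered, and with a heralding efficiency of 85\%. A purity of 0.85 was later reached at telecommunication wavelengths \cite{Lugani}. The obstacle to further progress is the sinc-shaped phase-matching function of a uniform medium. With a Gaussian pump and symmetric group-velocity matching (GVM), it limits the unfiltered purity to about 0.80 \cite{Graffitti}. Filtering out the side lobes is calculated to give 0.99 \cite{Smith}, and tighter filters trade purity against rate or heralding efficiency \cite{MeyerScott}.

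Three kinds of remedy are known. The first changes the medium, through custom poling \cite{Branczyk,Faleo}, nonlinear interferometers \cite{Cui}, or waveguide arrays \cite{Main}. A purity of 0.9999 has been predicted for a recent custom-poled crystal \cite{Faleo}. Poling gives the product of a pump function and a phase-matching function, and when both photons walk off the pump such a product is factorable only for Gaussians \cite{Quesada}. The second remedy lets two pump pulses pass through each other \cite{Fang,Christensen,Monroy}. It can approach unit purity, but the pumps must then separate at least about as fast as the two photons do. This calls for widely different pump colors or a different phase-matching process. The third remedy is the closest to ours. Montenegro and Barros \cite{Montenegro} superpose transverse pump modes in a bulk crystal, each with its own spectrum and Gouy phase, and so build the amplitude from a Fourier-like series of phase-matching functions. Their designs are optimized numerically and require the photons to be projected onto high-order spatial modes.

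Here we show that such a superposition is available in a single-mode fiber, with the process of Ref.~\cite{Soller} unchanged. SFWM absorbs two pump photons, and the phase mismatch depends on their frequency difference as well as on their sum. Pairs of pump lines with a common center therefore feed the same signal and idler frequencies with different phase-matching functions. We prove that they can synthesize every two-photon amplitude, factorable or entangled, with vanishing heralding loss and with the least pump energy that any narrowband pump can achieve. For pure photons, the largest pair probability per pulse is
\begin{equation}
\mu_{\max}=\frac{\gamma^2E^2}{4|\kappa_s\kappa_i|}, \label{eq:mumax}
\end{equation}
where $E$ is the pulse energy, $\gamma$ is the SFWM coefficient, and $\kappa_{s,i}$ are the group delays per unit length of signal and idler relative to the pump. All results are theoretical and of lowest order in the pump energy. Our efficiencies describe spectral selection and do not include the coupling losses contained in a measured value.

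We consider a uniform, lossless fiber occupying $|z|\le L/2$, with the pump on the slow axis and the photons on the fast axis. The propagation constants $k_p,k_s,k_i$ are twice continuously differentiable. At the pump frequency $\omega_p$ and the signal and idler frequencies phase matched to it, let $\kappa_{s,i}=k'_{s,i}-k'_p$ and $\beta=k''_p$. We assume only that
\begin{equation}
\beta\neq0,\qquad \kappa_s\neq0,\qquad \kappa_i\neq0,\qquad \kappa\equiv\kappa_s-\kappa_i>0, \label{eq:assume}
\end{equation}
where the sign of $\kappa$ is a matter of labeling. The pair amplitude is \cite{Garay,Smith}
\begin{equation}
F(\Omega_s,\Omega_i)=\gamma\int_{-L/2}^{L/2}\!dz\int\frac{d\omega}{2\pi}\,\alpha(\omega)\,\alpha(\Omega_s+\Omega_i-\omega)\,e^{i\Delta k z}, \label{eq:F}
\end{equation}
with $\Delta k=k_p(\omega)+k_p(\Omega_s+\Omega_i-\omega)-k_s(\Omega_s)-k_i(\Omega_i)$. The pump spectrum $\alpha$ is taken at the middle of the fiber, $E=\int|\alpha|^2d\omega/2\pi$, and $|F|^2/(2\pi)^2$ is the pair probability density.

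It is convenient to measure time in units of the photon duration $T$. Choose carriers $\omega_s,\omega_i$ near the phase-matched frequencies, with $\omega_s+\omega_i=2\omega_p$, and put
\begin{gather*}
X=T(\Omega_s-\omega_s),\quad Y=T(\Omega_i-\omega_i),\quad \hat A(U)=T^{-1/2}\alpha(\omega_p+U/T),\\
\zeta=\kappa z/T,\quad \Lambda=\kappa L/T,\quad \delta=\beta/(\kappa T),\\
a=\kappa_s/\kappa,\quad b=\kappa_i/\kappa,\quad S=X+Y,\quad D=aX+bY .
\end{gather*}
Since $a-b=1$, we have $D=X+bS=aS-Y$, and the map $(X,Y)\mapsto(S,D)$ preserves area. Without further approximation, $F=(\gamma T/\kappa)J$, where
\begin{equation}
J(X,Y)=\int_{-\Lambda/2}^{\Lambda/2}\!d\zeta\,Q(S,\zeta)\,e^{-iR(X,Y)\zeta},\qquad
Q(S,\zeta)=\int\frac{dU}{2\pi}\hat A(U)\hat A(S-U)\,e^{i\Theta(U,S-U)\zeta}, \label{eq:J}
\end{equation}
and
\begin{align*}
\kappa\,\Theta(U,U')&=T\bigl[k_p(\omega_p+U/T)+k_p(\omega_p+U'/T)-k_s(\omega_s)-k_i(\omega_i)\bigr]-k_p'\,(U+U'),\\
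\kappa\,R(X,Y)&=T\bigl[k_s(\omega_s+X/T)+k_i(\omega_i+Y/T)-k_s(\omega_s)-k_i(\omega_i)\bigr]-k_p'\,S .
\end{align*}
The offset $\theta_*=-\Theta(0,0)$ can be given any fixed value by displacing the carriers by $O(1/T)$. For fixed $\theta_*$ and arguments of size $o(T)$, Taylor's theorem gives
\begin{equation}
\Theta=\tfrac12\delta\,(U^2+U'^2)[1+o(1)]-\theta_*,\qquad R=D+O\!\left(\frac{1+X^2+Y^2}{T}\right). \label{eq:taylor}
\end{equation}

The photons pass ideal filters $|X|\le W$ and $|Y|\le W$. In all limits $T\to\infty$ we take $W\to\infty$ with $W=o(\sqrt T)$, so the filters are much wider than the photons and do not shape them. Both photons pass with probability $\mu=(\gamma/\kappa)^2\|J\|^2$, where $\|J\|^2=\iint|J|^2dX\,dY/(2\pi)^2$ is taken over the filter square. The heralding efficiency $\eta_i$ is $\mu$ divided by the probability that the signal passes, and $\eta_s$ is defined likewise. The purity $P$ is the sum of the squared Schmidt weights of the filtered amplitude. If this amplitude differs from a product function by at most $e$ times the norm of that function, its largest Schmidt weight is at least $1-e^2$, so
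\begin{equation}
P\ge1-2e^2. \label{eq:purity}
\end{equation}

We specify the target by its temporal amplitude $\psi\in L^2$, with spectrum $\hat\psi=\iint\psi\,e^{i(Xt_s+Yt_i)}dt_s\,dt_i$. Define
\begin{equation}
q(t,\zeta)=\psi(t-a\zeta,\,t-b\zeta),\qquad
w(t,\theta)=\int\frac{d\zeta}{2\pi}\,q(t,\zeta)e^{-i\theta\zeta},\qquad
C(\psi)=\iint|w|\,dt\,d\theta . \label{eq:cost}
\end{equation}
Then $\hat\psi=\iint q\,e^{iSt-iD\zeta}dt\,d\zeta$ and $\|\hat\psi\|=\|q\|=\|\psi\|$. For $a=-b$, the function $w$ is the Wigner transform of the kernel $\psi$. Amplitudes with finite $C$ include all smooth, rapidly decaying ones and are dense in $L^2$.

\medskip
\noindent\textbf{Theorem 1.} \emph{Assume Eq.~(\ref{eq:assume}), and let $C(\psi)<\infty$ and $0<\varepsilon<\|\psi\|$. There are a length $\Lambda$ and a pump with a fixed finite number of lines and energy $E\le C(\psi)+\varepsilon$ with the following property. As $T\to\infty$ with $L=\Lambda T/\kappa$, the filtered amplitude $J$ converges in norm to a function within $\varepsilon$ of $\hat\psi$, and $\eta_s,\eta_i\to1$.}
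\medskip

\emph{Proof.} We first approximate $q$ by a finite Fourier sum. Cutting off $w$ at $|\theta|\le\theta_{\max}$, and then $q$ at $|\zeta|\le\Lambda/2$, changes $q$ by less than $\varepsilon/3$ in norm if both cutoffs are large. Divide the $\theta$ range into bins of width $h$ with centers $\theta_n$, and let $q_n(t)$ be the integral of $w$ over bin $n$. Then $q_n\in L^1\cap L^2$ and $\sum_n\|q_n\|_1\le C(\psi)$. Inside the fiber, $\sum_nq_ne^{i\theta_n\zeta}$ differs from the truncated $q$ by at most
\[
\frac{h\Lambda}{4}\int_{|\theta|\le\theta_{\max}}|w(t,\theta)|\,d\theta .
\]
This is square integrable in $t$ by the Cauchy--Schwarz inequality, so a small $h$ makes the error less than $\varepsilon/3$. Finally, approximate a measurable square root of $q_n/2$ in $L^2\cap L^4$ by an envelope $A_n$ whose spectrum is smooth and compactly supported. In this way
\begin{equation}
\tilde q(t,\zeta)=\sum_n2A_n(t)^2e^{i\theta_n\zeta}\quad(|\zeta|\le\Lambda/2), \label{eq:sum}
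\end{equation}
extended by zero, comes within $\varepsilon$ of $q$, with $2\sum_n\|A_n\|^2\le C(\psi)+\varepsilon$.

Next we build the pump. Choose $\theta_*$ so that every $(\theta_n+\theta_*)/\delta$ is nonnegative, and set
\begin{equation}
\hat A(U)=\sum_n\bigl[\hat A_n(U-V_n)+\hat A_n(U+V_n)\bigr],\qquad V_n=\sqrt{\frac{\theta_n+\theta_*}{\delta}} . \label{eq:pump}
\end{equation}
If $V_n=0$, that pair is replaced by one line with envelope $\sqrt2A_n$. The lines have fixed widths and separations proportional to $\sqrt T$. For large $T$ they are disjoint, and $E=2\sum_n\|A_n\|^2$.

By Eq.~(\ref{eq:taylor}), $\Theta$ is bounded on the pump spectrum uniformly in $T$. If $J\neq0$ and at least one photon passes its filter, then $X,Y=O(\sqrt T)$, so $R=D+O(1)$. The $\zeta$ integral in Eq.~(\ref{eq:J}) is at most $\min(\Lambda,2/|\Theta-R|)$ in modulus. In this region we therefore have
\begin{equation}
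|J|\le\frac{\text{const}}{1+|D|}. \label{eq:dom}
\end{equation}

Two mirror-image lines contribute only on a fixed bounded interval of $S$, and for them $\Theta\to\theta_n$. These contributions converge pointwise to $\iint\tilde q\,e^{iSt-iD\zeta}dt\,d\zeta$, which is not zero. By Eq.~(\ref{eq:dom}) and dominated convergence they converge in norm, and their probability of passing only one filter tends to zero.

Every other combination of two lines gives a stray contribution, supported on an interval of $S$ of fixed length at a distance proportional to $\sqrt T$ from zero. It cannot pass both filters, since that requires $|S|\le2W$. If its signal passes, $|D|=|X+bS|$ is of order $\sqrt T$. If its idler passes, the same holds for $|D|=|aS-Y|$. By Eq.~(\ref{eq:dom}) these events have probability $O(W/T)$, which tends to zero. \hfill$\square$
\medskip

Taking $\psi=f(t_s)g(t_i)$ yields heralded photons of any shape $g$, with purity and both efficiencies arbitrarily close to one. The brightness $\mu/E^2$ does not vanish as the accuracy improves. It approaches at least $(\gamma/\kappa)^2\|\psi\|^2/C(\psi)^2$.

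Gaussian photons need only a few lines. Suppose that $\kappa_s\kappa_i<0$, as in Ref.~\cite{Soller}. The product $\psi=\exp(-|b|t_s^2-|a|t_i^2)$ has $q=\exp(-t^2-|ab|\zeta^2)$. After rescaling $\zeta$, it suffices to treat $a=-b=1/2$, for which
\[
q=e^{-t^2}G(\zeta),\qquad G(\zeta)=e^{-\zeta^2/4},\qquad \hat G(\theta)=2\sqrt\pi\,e^{-\theta^2},\qquad \|G\|^2=\sqrt{2\pi}.
\]
We take $2A_n^2=w_ne^{-t^2}$, which replaces $G$ by $G_M=\sum_nw_ne^{i\theta_n\zeta}$ inside the fiber and by zero outside. For $n=0,\dots,M-1$ choose
\begin{equation}
\Lambda=\sqrt{4\pi(M+1)},\qquad \theta_n=\frac{2\pi}{\Lambda}\Bigl(n-\frac{M-1}{2}\Bigr),\qquad w_n=\frac{\hat G(\theta_n)}{\Lambda},\qquad \theta_*=-\theta_0 .
\end{equation}
The pump then has $2M-1$ lines, at detunings proportional to $0,\pm1,\pm\sqrt2,\dots$

By Poisson summation, extending $G_M$ to all integers $n$ gives $\sum_j(-1)^{j(M-1)}G(\zeta+j\Lambda)$. There are thus three errors, which we measure relative to $\|G\|$ in terms of $y=e^{-\pi(M+1)/2}/\sqrt{M+1}$. The part of $G$ outside the fiber has squared norm $o^2=\operatorname{erfc}(\Lambda/\sqrt8)\le\sqrt2\,y/\pi$. Inside the fiber, the copies $j=\pm1$ have norm at most $o/\sqrt2$ each, and all copies with $j\ne0$ together have norm at most $1.42\,o$. The omitted harmonics are orthogonal on the fiber and have total squared norm at most $2\sqrt2\,y/(1-e^{-2\pi})$. Hence
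\[
e^2\le\bigl[0.451+(0.954+1.686)^2\bigr]y<7.5\,y .
\]
The strict inequality leaves room to cut off the far spectral tails of the envelopes, as the proof of Theorem 1 requires. For $T\to\infty$ we obtain
\begin{equation}
1-P\le\frac{15}{\sqrt{M+1}}\,e^{-\pi(M+1)/2}. \label{eq:exp}
\end{equation}
For $a=-b$ we also have $\|\psi\|^2=\pi$ and $E=\sqrt\pi\sum_nw_n$, with $\sum_nw_n\le1+3e^{-\pi(M+1)}$ by the same Poisson sum. It follows that $\mu/\mu_{\max}\ge(1-e)^2/(\sum_nw_n)^2$. Table~\ref{tab} lists some values.

\begin{table}
\begin{ruledtabular}
\begin{tabular}{ccccc}
Pump lines & Fiber length & $1-P$ & $\eta_s,\eta_i$ & $\mu/\mu_{\max}$\\ \hline
7 & 3 m & $<8\times10^{-4}$ & $>0.99$ & $>0.97$\\
9 & $\to\infty$ & $<5\times10^{-4}$ & $\to1$ & $>0.96$\\
11 & $\to\infty$ & $<1\times10^{-4}$ & $\to1$ & $>0.98$\\
13 & $\to\infty$ & $<2\times10^{-5}$ & $\to1$ & $>0.99$\\
17 & $\to\infty$ & $<8\times10^{-7}$ & $\to1$ & $>0.998$
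\end{tabular}
\end{ruledtabular}
\caption{\label{tab}Bounds for Gaussian photons with $\kappa_s=-\kappa_i$. The first row uses the design of Eq.~(\ref{eq:seven}) and quadratic dispersion. The other rows follow from Eq.~(\ref{eq:exp}) and the brightness bound after it. For comparison, a single Gaussian line gives $1-P\approx0.2$ without filters \cite{Graffitti} and $0.01$ with the side lobes removed \cite{Smith}.}
\end{table}

To show that moderate lengths suffice, we now bound every error for one finite fiber. We take $k_p$ quadratic in frequency and $k_s=k_i=k_p-\text{const}$. We use $\beta=0.044$~ps$^2$/m, the approximate value for silica at 715~nm, and $\omega_s-\omega_p=413$~rad/ps, corresponding to the 618 and 848~nm photons of Ref.~\cite{Soller}. With the group delays evaluated at the carriers, $a=-b=1/2$ and $\kappa=36.3$~ps/m. For $L=3$~m and $\Lambda=8$ this gives $T=13.6$~ps and $\delta^{-1/2}=106.1$. We choose $W=2.5$, $\theta_*=1.27$, and
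\begin{equation}
\theta_{0,\dots,3}=(-1.27,\,-0.41,\,0.41,\,1.27),\qquad w_{0,\dots,3}=(0.103,\,0.394,\,0.394,\,0.103). \label{eq:seven}
\end{equation}
The seven lines lie at $0$, $\pm1.96$, $\pm2.74$, and $\pm3.37$~nm from the pump center. Each line and each photon has a full width at half maximum of 19~GHz, and the filters are 58~GHz wide.

Label the lines by $j=-3,\dots,3$, with $V_{-j}=-V_j$ and envelopes $c_je^{-t^2/2}$, where $c_0^2=w_0$ and $c_{\pm n}^2=w_n/2$. In this model $\Theta-R=\delta(U-U')^2/4-\theta_*-r$ exactly, with $r=D+\delta D^2$. Equation~(\ref{eq:J}) becomes
\begin{equation}
J=\sqrt\pi\sum_{j,k}c_jc_k\,e^{-(S-V_j-V_k)^2/4}\Bigl\langle\int_{-4}^{4}e^{i(\vartheta_{jk}-r)\zeta}d\zeta\Bigr\rangle,\qquad
\vartheta_{jk}=\delta\Bigl(\frac{V_j-V_k}{2}+\xi\Bigr)^2-\theta_*, \label{eq:exact}
\end{equation}
where $\xi$ is averaged with density $e^{-\xi^2}/\sqrt\pi$. The target is $\hat\psi=\sqrt\pi e^{-S^2/4}\hat G(D)\propto e^{-(X^2+Y^2)/2}$, and the following norms are relative to its norm. We restrict each term to $|S-V_j-V_k|\le7$, and the stray terms $k\ne-j$ also to $|\xi|\le5$. The $\zeta$ integral is at most 8, $\sum c_jc_k\le7$, and $\operatorname{erfc}(7/\sqrt2)$ and $\operatorname{erfc}(5)$ are below $3\times10^{-12}$. The discarded part therefore has norm below $10^{-4}$ on either strip $|X|\le W$ or $|Y|\le W$.

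The purity is set by the terms $k=-j$. On $[0,4]$, the function $0.788\cos(0.41\zeta)+0.206\cos(1.27\zeta)-G(\zeta)$ has the extrema $-0.0060$, $0.0068$, $-0.0068$, and $0.0070$ near $\zeta=0$, $1.3$, $2.6$, and $3.7$, and the end value $0.0012$. Its modulus is below $0.008$, so the Fourier sum has an error of at most
\[
\bigl[8\times0.008^2/\sqrt{2\pi}+\operatorname{erfc}(\sqrt8)\bigr]^{1/2}<0.0164 .
\]
The inequality $|e^{ix}-1-ix|\le x^2/2$ gives
\[
\bigl|\langle e^{i\vartheta_{n,-n}\zeta}\rangle-e^{i\theta_n\zeta}\bigr|\le\delta|\zeta|/2+\delta\zeta^2(\theta_n+\theta_*+3\delta/8).
\]
Summed with the weights $w_n$, this is at most $\delta(|\zeta|/2+1.27\zeta^2)$, whose norm is below $19\delta$. On the two strips these terms have $|D|\le6$. The change of variable from $D$ to $r$ thus increases norms by a factor below $1.001$. Moreover $|\hat G(r)-\hat G(D)|\le2.1\,\delta|D|^3\hat G(D)$, which has norm below $2\delta$. The total error is less than
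\[
1.001\,(0.0164+19\delta)+2\delta+10^{-4}<0.019 .
\]
The target has norm $\operatorname{erf}(2.5)>0.9995$ in the filter square and is still a product there. No truncated stray term reaches the square. Equation~(\ref{eq:purity}) gives $P>0.9992$. The squared norm of $J$ in the square exceeds $0.961$, and with $E=0.994\sqrt\pi$ this gives $\mu>0.97\mu_{\max}$.

For the heralding efficiency, consider the strip $|X|\le W$ outside the square. The other strip obeys the same bounds. The terms $k=-j$ contribute at most $[\operatorname{erfc}(2.5)^{1/2}+0.019]^2<0.0016$. For the stray terms $|\vartheta_{jk}|\le1.43$. If a term is centered at $V_j+V_k\ge s$, with $s=31.5$, $39$, or $70$, then $|\vartheta_{jk}-r|\ge s/2-5.1-X$. We bound its $\zeta$ integral by $2/|\vartheta_{jk}-r|$ and use $\int\hat G^2dD=(2\pi)^{3/2}$. With coefficient $m$, its squared norm on the strip is then at most $m^2\Phi(s)$, where
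\[
\Phi(s)=\frac{8W}{(2\pi)^{3/2}\,[(s/2-5.1)^2-W^2]} .
\]
Here $m=2c_jc_k$ for $j\neq k$ and $m=c_j^2$ for $j=k$. The two nearest terms are centered at $31.6$ and $39.1$, with $m=0.2015$ and $0.394$. The other ten with $S>0$ are centered near $71$, $98$, $138$, $169$, $197$, $236$, $267$, $275$, $307$, and $338$, and their $m^2$ sum to $0.541$. Among these ten, only the terms at $267$ and $275$ overlap, which adds at most $0.080$. Counting both signs of $S$, the stray terms contribute at most
\[
2\Bigl[\bigl(0.2015\sqrt{\Phi(31.5)}+0.394\sqrt{\Phi(39)}\bigr)^2+0.621\,\Phi(70)\Bigr]<0.0075 .
\]
Including the discarded tails, the total is below $0.0092$. Hence $\eta_s,\eta_i>0.961/(0.961+0.0092)>0.99$.

We next show that no other narrowband pump is brighter. We call a sequence of sources with $T\to\infty$ narrowband if the pump spectrum lies within $\rho$ of $\omega_p$ and the carriers lie within $\rho$ of the phase-matched frequencies, where $\rho\to0$ arbitrarily slowly. The spectral amplitude and phase, the number of lines, and the fiber length are unrestricted. The pumps of Theorem 1 have $\rho=O(T^{-1/2})$.

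\medskip
\noindent\textbf{Theorem 2.} \emph{Assume Eq.~(\ref{eq:assume}). For a narrowband sequence, suppose that $J\to\hat\psi$ in $L^2$ on bounded sets, and let $E_0=\liminf E$.}

\emph{(i) If $\Lambda\to\infty$, then $E_0\ge C(\psi)$.}

\emph{(ii) If $\psi=f(t_s)g(t_i)$, then for any fiber lengths $E_0\ge2\sqrt{|ab|}\,\|\psi\|$. Equivalently, the pair probability $(\gamma/\kappa)^2\|\psi\|^2$ is at most $\mu_{\max}$ at energy $E_0$. The constant is sharp.}
\medskip

\emph{Proof.} We may assume that $E_0$ is finite. Since $|Q|\le E$, we can pass to a subsequence along which $E\to E_0$, $\Lambda\to\Lambda_0\in[0,\infty]$, and $Q\to Q_0$ weak-$*$ in $L^\infty(\mathbb R^2)$. Here $Q$ is defined by Eq.~(\ref{eq:J}) for all real $\zeta$. We will represent $Q_0$ by a measure, in the manner of the Wigner measures of semiclassical analysis \cite{Lions}.

Let $H(S,\zeta)$ be smooth with compact support in $|S|\le s$, and write
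\[
\tilde H(S,\theta)=\int He^{i\theta\zeta}d\zeta,\qquad \phi(t,\theta)=\int\frac{dS}{2\pi}\tilde He^{iSt}.
\]
Then
\begin{equation}
\iint\frac{dS\,d\zeta}{2\pi}HQ=\iint\frac{dU\,dU'}{(2\pi)^2}\hat A(U)\hat A(U')\,\tilde H\bigl(U+U',\Theta(U,U')\bigr). \label{eq:test}
\end{equation}
Divide the $U$ axis into intervals $B_j$ of length $\ell=\rho^{-1/2}$, in fixed units. For $U\in B_j$, only $U'\in B_j'$ contributes, where $B_j'$ is $-B_j$ widened by $s$ at each end. The gradient of $\Theta$ is $O(\rho)$, so on this set $\Theta$ is within $O(\rho\ell)=o(1)$ of a constant $\theta_j$. Replacing it by $\theta_j$ changes Eq.~(\ref{eq:test}) by $o(1)$, because $\partial_\theta\tilde H$ is bounded and
\[
\iint_{|U+U'|\le s}|\hat A(U)\hat A(U')|\,dU\,dU'\le4\pi sE .
\]
After the replacement, block $j$ equals $\int u_j(t)v_j(t)\phi(t,\theta_j)\,dt$, where $u_j$ and $v_j$ are the parts of the pump with spectra in $B_j$ and $B_j'$. We have $\sum_j\|u_j\|^2=E$. The average of $\sum_j\|v_j\|^2$ over translations of the partition is $(1+2s/\ell)E$, and we choose a partition that does not exceed this average. The Cauchy--Schwarz inequality now gives, in the limit,
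\[
\Bigl|\iint\frac{dS\,d\zeta}{2\pi}HQ_0\Bigr|\le E_0\sup|\phi| .
\]
The functions $\phi$ are dense among continuous functions that vanish at infinity. By the Riesz representation theorem there is a complex measure $\sigma$ of total variation at most $E_0$ such that
\begin{equation}
Q_0(S,\zeta)=\int e^{iSt+i\theta\zeta}\,\sigma(dt,d\theta). \label{eq:measure}
\end{equation}

To relate $Q_0$ to the target, note that $J(X,Y)$ is the Fourier transform in $\zeta$ of $Q\,\mathbf 1_{|\zeta|\le\Lambda/2}$, evaluated at $(S,R)$. The map $(X,Y)\mapsto(S,R)$ converges to $(S,D)$ together with its first derivatives, uniformly on bounded sets. Integrating against smooth, compactly supported functions of $(S,R)$ and taking the limit shows that, almost everywhere,
\begin{equation}
\int q(t,\zeta)e^{iSt}dt=Q_0(S,\zeta)\,\mathbf 1_{|\zeta|\le\Lambda_0/2}. \label{eq:ident}
\end{equation}
If $\Lambda_0=\infty$, uniqueness of the Fourier transform gives $\sigma=w\,dt\,d\theta$. This proves (i).

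For any $\Lambda_0$, Eqs.~(\ref{eq:measure}) and (\ref{eq:ident}) imply $|q(t,\zeta)|\le I(t)$ almost everywhere. Here $I$ is the density of the absolutely continuous part of the $t$ marginal of $|\sigma|$, so $\int I\le E_0$. Since $t=at_i-bt_s$, a product amplitude satisfies
\[
|f(t_s)|\,|g(t_i)|\le I(at_i-bt_s)
\]
almost everywhere. The Pr\'ekopa--Leindler inequality, in its almost-everywhere form \cite{Brascamp}, states that nonnegative measurable functions with $I(\frac{x+x'}{2})\ge\sqrt{u(x)v(x')}$ for almost all $(x,x')$ obey $\int I\ge(\int u\int v)^{1/2}$. With $u(x)=|f(-x/2b)|^2$ and $v(x')=|g(x'/2a)|^2$, it gives $E_0\ge2\sqrt{|ab|}\,\|f\|\,\|g\|$.

For sharpness, take $\psi=\exp(-b^2t_s^2-a^2t_i^2)$, for which $\|\psi\|^2=\pi/(2|ab|)$ and
\[
q=\exp\Bigl[-\frac{t^2}{2}-2a^2b^2\Bigl(\zeta-\frac{a+b}{2ab}\,t\Bigr)^2\Bigr].
\]
Then $\int|w|\,d\theta=e^{-t^2/2}$, so $C(\psi)=\sqrt{2\pi}=2\sqrt{|ab|}\,\|\psi\|$. Theorem 1, with $\varepsilon\to0$ sufficiently slowly, gives a narrowband sequence that attains the bound. \hfill$\square$
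\medskip

The two theorems identify $C(\psi)$ as the exact energy cost of an amplitude in a long fiber. They also allow a comparison with an engineered medium. For $ab<0$, an ideal Gaussian nonlinearity profile of peak value $\gamma$, pumped by one matched Gaussian line, gives $q=\exp(-t^2-|ab|\zeta^2)$ with $E=\sqrt\pi$, and hence $\mu=2\sqrt{|ab|}\,\mu_{\max}$. The shaped pump in a uniform fiber equals this brightness for symmetric GVM and exceeds it otherwise.

The scheme is tunable in both shape and wavelength. For example, let $a=-b$ and take a normalized Gaussian herald with a first-order Hermite--Gauss idler. Then $w=(\sqrt2/\pi)(t-i\theta)e^{-t^2-\theta^2}$ and $C=\sqrt{\pi/2}$. This pure non-Gaussian photon is therefore generated with $\mu=(2/\pi)\mu_{\max}$, although no poling profile with a single pump line produces it in this geometry \cite{Quesada}. Furthermore, Eq.~(\ref{eq:assume}) contains no matching condition. Pure photons can be generated at generic phase-matched wavelengths, even where both photons are slower than the pump. The pump lines stay close to $\omega_p$, so the large separation of the photons from the Raman band is preserved.

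Three practical limits lie outside the model. First, the fiber must be uniform over its length. Uniformity over at least 45~cm has been observed in commercial fiber \cite{Lugani}, whereas our example assumes 3~m. Second, the pump must be shaped in amplitude and phase with high resolution, and real filters add insertion loss. Third, self- and cross-phase modulation reduce the purity at finite power \cite{Bell}. Taking the self-phase coefficient as $3\gamma$, we estimate a Kerr phase of order $3\Lambda\sqrt{\mu/\pi}$. In our example this is about 0.4~rad at $\mu=10^{-3}$, the rate of Ref.~\cite{Soller}. Table~\ref{tab} describes the weak-pump limit, and we do not claim its values at that rate.

In conclusion, pump shaping alone turns unmodified PM fiber into a source of photon pairs with any spectral amplitude. In the low-gain, long-fiber limit, the purity and both spectral heralding efficiencies approach one together at nonzero brightness. Among narrowband pumps that brightness is optimal for every target, and for pure photons its largest value is Eq.~(\ref{eq:mumax}).

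\begin{thebibliography}{99}
\bibitem{Knill} E. Knill, R. Laflamme, and G. J. Milburn, Nature \textbf{409}, 46 (2001).
\bibitem{Soller} C. S\"oller, O. Cohen, B. J. Smith, I. A. Walmsley, and C. Silberhorn, Phys. Rev. A \textbf{83}, 031806(R) (2011).
\bibitem{Lugani} J. Lugani, R. J. A. Francis-Jones, J. Boutari, and I. A. Walmsley, Opt. Express \textbf{28}, 5147 (2020).
\bibitem{Graffitti} F. Graffitti, J. Kelly-Massicotte, A. Fedrizzi, and A. M. Bra\'nczyk, arXiv:1807.01015.
\bibitem{Smith} B. J. Smith, P. Mahou, O. Cohen, J. S. Lundeen, and I. A. Walmsley, Opt. Express \textbf{17}, 23589 (2009).
\bibitem{MeyerScott} E. Meyer-Scott \emph{et al.}, Phys. Rev. A \textbf{95}, 061803(R) (2017).
\bibitem{Branczyk} A. M. Bra\'nczyk, A. Fedrizzi, T. M. Stace, T. C. Ralph, and A. G. White, Opt. Express \textbf{19}, 55 (2011).
\bibitem{Faleo} T. Faleo \emph{et al.}, arXiv:2510.06196.
\bibitem{Cui} L. Cui, J. Su, J. Li, Y. Liu, X. Li, and Z. Y. Ou, arXiv:1811.07646; J. Li \emph{et al.}, arXiv:2002.00314.
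\bibitem{Main} P. B. Main, P. J. Mosley, and A. V. Gorbach, arXiv:1912.03950.
\bibitem{Quesada} N. Quesada and A. M. Bra\'nczyk, Phys. Rev. A \textbf{98}, 043813 (2018).
\bibitem{Fang} B. Fang, O. Cohen, J. B. Moreno, and V. O. Lorenz, Opt. Express \textbf{21}, 2707 (2013); Y. Zhang \emph{et al.}, arXiv:1904.05278.
\bibitem{Christensen} J. B. Christensen, C. J. McKinstrie, and K. Rottwitt, Phys. Rev. A \textbf{94}, 013819 (2016); J. G. Koefoed, S. M. M. Friis, J. B. Christensen, and K. Rottwitt, arXiv:1706.03514.
\bibitem{Monroy} J. Monroy-Ruz, K. Garay-Palmett, and A. B. U'Ren, arXiv:1609.04663.
\bibitem{Montenegro} L. Montenegro and R. F. Barros, arXiv:2606.19219.
\bibitem{Garay} K. Garay-Palmett \emph{et al.}, Opt. Express \textbf{15}, 14870 (2007).
\bibitem{Lions} P.-L. Lions and T. Paul, Rev. Mat. Iberoam. \textbf{9}, 553 (1993).
\bibitem{Brascamp} H. J. Brascamp and E. H. Lieb, J. Funct. Anal. \textbf{22}, 366 (1976).
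\bibitem{Bell} B. Bell, A. McMillan, W. McCutcheon, and J. Rarity, arXiv:1504.03776.
\end{thebibliography}

\end{document}
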